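\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mc}{\mathcal{M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Imag}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Atoms, densities and supports of high temperature convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The high temperature convolution $\oplus_c$ is an operation on probability measures that arises from the addition of $N\times N$ random matrices when $N\beta/2\to c$. It tends to classical convolution as $c\to0$ and to free convolution as $c\to\infty$. We describe $\mu\oplus_c\nu$ for every $c>0$ and all compactly supported $\mu,\nu$ other than point masses.

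(1) Its atoms, and their masses, are those of the free convolution. (2) It has no singular continuous part. (3) Its distribution function is H\"older continuous of an explicit order, proportional to $c$, away from finitely many points, and is real analytic off $\supp\mu+\supp\nu$. (4) Its support is $(\supp\mu+\conv\supp\nu)\cap(\conv\supp\mu+\supp\nu)$, whatever the value of $c$. (5) It is the image of $\mu$ under a Markov kernel that preserves Lebesgue measure, which gives monotonicity and contraction inequalities.
\end{abstract}

\section{Introduction}

This paper determines the atoms, the singular part and the support of the high temperature convolution of two compactly supported probability measures.

The addition of independent invariant random matrices can be extended from $\beta=1,2,4$ to all $\beta>0$ by multiplying multivariate Bessel functions \cite{GM}. Mergny and Potters \cite{MP} and Benaych-Georges, Cuenca and Gorin \cite{BCG} studied this operation as $N\to\infty$ with $N\beta/2\to c$. They found a one-parameter family of convolutions connecting the classical one to the free one. These were defined through moments, and it was a conjecture that they produce positive measures. Mergny \cite{Mer26} recently proved this conjecture using the theory of universally prestarlike functions.

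One can now ask what kind of measure is produced. The two ends of the family suggest opposite answers. A classical convolution of atomic measures is atomic, and a classical convolution of singular continuous measures may be singular. In the free case, Bercovici and Voiculescu \cite{BV98} showed that an atom requires two atoms of total mass greater than one. Belinschi \cite{Bel} showed that there is no singular continuous part unless one summand is a point mass. For $0<c<\infty$ the self-convolution of the symmetric Bernoulli law was computed in \cite{Mer22}, numerical examples are given in \cite{MP}, and the convex hull of the support follows from \cite{Mer26}. We know of no general result on the Lebesgue decomposition or on the gaps in the support.

We prove that the theorems of Bercovici--Voiculescu and Belinschi hold for every $c>0$, however small. The support follows a third rule, different from both the classical and the free one. It depends only on the supports of the two summands.

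\subsection{The high temperature convolution}

Write $\HH$ for the upper half-plane. Logarithms and powers are principal branches. Let $M$ be a compactly supported positive measure on $\R$ of total mass $c>0$, and let $Y_M$ be the mean of a Dirichlet process with parameter $M$. The law of $Y_M$ is characterized by the Markov--Krein identity
\begin{equation}\label{MK}
\E(z-Y_M)^{-c}=G_M(z):=\exp\Big(-\int\log(z-x)\,M(dx)\Big),\qquad z\in\HH,
\end{equation}
see \cite{CR} and \cite[Theorem 1]{LR}.

\begin{definition}
For compactly supported probability measures $\mu,\nu$, the \emph{high temperature convolution} $\mu\oplus_c\nu$ is the unique probability measure $\rho$ such that $Y_{c\rho}$ is distributed as the sum of independent copies of $Y_{c\mu}$ and $Y_{c\nu}$.
\end{definition}

The existence of $\rho$ is the theorem of \cite{Mer26}. It will also follow from Proposition \ref{kernel}. In the three theorems below, $c>0$ is arbitrary and
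\[
\rho=\mu\oplus_c\nu,\qquad A=\supp\mu,\qquad B=\supp\nu .
\]

\subsection{The Lebesgue decomposition}

\begin{theorem}\label{thmLeb}
Assume that neither $\mu$ nor $\nu$ is a point mass, and set
\[
m(x)=\max_{a\in\R}\big(\mu\{a\}+\nu\{x-a\}\big).
\]
\begin{enumerate}
\item For every $x\in\R$ we have $\rho\{x\}=\max(m(x)-1,0)$.
\item Apart from these finitely many atoms, $\rho$ is absolutely continuous.
\item If $m(x)<1$, then for every non-integer $\sigma$ with $0<\sigma<c(1-m(x))$ the distribution function of $\rho$ is of class $C^\sigma$ near $x$.
\item The density of $\rho$ is real analytic on $\R\setminus(A+B)$.
\end{enumerate}
\end{theorem}

In particular, if $\mu$ and $\nu$ have no atoms and $c>1$, then $\rho$ has a continuous density, however singular $\mu$ and $\nu$ may be.

\subsection{A formula for the support}

\begin{theorem}\label{thmSupp}
We have $\supp\rho=(A+\conv B)\cap(\conv A+B)$.
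\end{theorem}

Perturbation theory confines the spectrum of a sum of self-adjoint operators with spectra $A$ and $B$ to the right-hand side. The theorem says that $\rho$ has no gaps other than these.

\begin{example}
Let $\mu$ be uniform on $\{0,1\}$ and $\nu$ be uniform on $\{0,\frac12,5\}$. Their classical convolution has six atoms. For every $c>0$ the measure $\mu\oplus_c\nu$ is absolutely continuous with support $[0,\frac32]\cup[5,6]$. Its density is continuous when $c>6$.
\end{example}

\subsection{A doubly stochastic kernel}

For a finite measure $M$, write $\theta_M(x)=M((x,\infty))$.

\begin{theorem}\label{thmKer}
There is a weakly continuous family of probability measures $(k_v)_{v\in\R}$, depending on $c,\mu,\nu$, such that $\rho=\int k_v\,\mu(dv)$ and $\int k_v\,dv$ is Lebesgue measure. Moreover, for $1\le p\le\infty$:
\begin{enumerate}
\item If $\mu$ has a density, then so does $\rho$, and its $L^p$ norm is at most that of the density of $\mu$.
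\item If $\tilde\rho=\tilde\mu\oplus_c\nu$, then $\|\theta_{\tilde\rho}-\theta_\rho\|_p\le\|\theta_{\tilde\mu}-\theta_\mu\|_p$. If $\theta_{\tilde\mu}\ge\theta_\mu$, then $\theta_{\tilde\rho}\ge\theta_\rho$.
\end{enumerate}
\end{theorem}

For free convolution, such a kernel was constructed by Biane \cite{Bia} and the inequality for densities is due to Voiculescu \cite{Voi93}. Monotonicity and contraction in the Kolmogorov distance are in \cite{BV93}.

The kernel is obtained from a recursion in the parameter $c$. It relates the pair $(c\mu,c\nu)$ to the pairs $(c\mu+\delta_v,c\nu+\delta_w)$, which have total mass $c+1$. The same recursion shows that a gap in the support survives when such atoms are added. Adding many atoms sends $c$ to infinity, where the convolution becomes free and can be computed. This is how Theorem \ref{thmSupp} is proved.

\begin{remark}
We treat only compactly supported measures. We do not prove that the exponent in Theorem \ref{thmLeb}(3) is optimal, or that the density is positive almost everywhere on $A+B$. The positivity of $\beta$-addition at finite $N$ is a separate problem, which we neither use nor address.
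\end{remark}

\subsection{Outline}
\begin{itemize}
\item Section 2 derives the recursion, constructs the kernel and proves Theorem \ref{thmKer}.
\item Section 3 gives an integral formula for the convolution, estimates it near the real axis and proves Theorem \ref{thmLeb}.
\item Section 4 studies gaps and proves Theorem \ref{thmSupp}.
\end{itemize}

\section{A recursion in the total mass}

\subsection{Properties of Dirichlet means}

Since $c$ will vary, we work with unnormalized measures. Let $\Mc_c$ be the set of compactly supported positive measures on $\R$ of total mass $c$. For $M\in\Mc_c$ the variable $Y_M$ takes values in $\conv\supp M$. Dirichlet means that appear in the same expression are always independent.

\begin{lemma}\label{dirichlet}
Let $M\in\Mc_c$ and let $f$ be continuously differentiable. Then
\begin{gather}
\int\E f(Y_{M+\delta_v})\,M(dv)=c\,\E f(Y_M),\qquad
\int v\,\E f(Y_{M+\delta_v})\,M(dv)=c\,\E\big[Y_Mf(Y_M)\big],\label{post}\\
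\E\big[(Y_{M+\delta_v}-v)f'(Y_{M+\delta_v})\big]=c\,\big(\E f(Y_M)-\E f(Y_{M+\delta_v})\big),\qquad v\in\R.\label{ibp}
\end{gather}
\end{lemma}

\begin{proof}
Let $P$ be a Dirichlet process with parameter $M$ and let $X$ be a sample from $P$. By \cite[Theorem 1]{Fer}, $X$ has law $M/c$, and given $X=v$ the process $P$ is Dirichlet with parameter $M+\delta_v$. Since $\E[X\mid P]=Y_M$, this gives \eqref{post}.

Realize Dirichlet processes as normalized gamma processes. Then $Y_{M+\delta_v}$ is distributed as $v+U(Y_M-v)$, where $U$ is independent of $Y_M$ with density $cu^{c-1}$ on $(0,1)$. Integration by parts in $u$ gives \eqref{ibp}.
\end{proof}

\subsection{Contiguous relations}

For $M,N\in\Mc_c$, $v\in\R$ and $z\in\C\setminus\R$, define
\begin{align*}
G[M,N](z)&=\E(z-Y_M-Y_N)^{-c}=\E\,G_M(z-Y_N),\\
V_v[M,N](z)&=\E(z-Y_{M+\delta_v}-Y_N)^{-c-1}=\E\,\frac{G_M(z-Y_N)}{z-Y_N-v}.
\end{align*}
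The second expression in each line comes from \eqref{MK}. Note that $G[M,N]=G[N,M]$.

\begin{lemma}\label{contig}
Fix $M,N\in\Mc_c$ and $v\in\R$. Put $\nu=N/c$, $G=G[M,N]$, $V_v=V_v[M,N]$ and $H_w=G[M+\delta_v,N+\delta_w]$. Then
\begin{gather}
V_v=\int H_w\,\nu(dw),\qquad G=\int(z-v-w)H_w\,\nu(dw),\label{c1}\\
H_{w'}-H_w=(w'-w)\,V_{w'}[N+\delta_w,M+\delta_v],\label{c2}\\
-G'=\int V_u\,M(du).\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
Let $f(y)=G_{M+\delta_v}(z-y)$. Then $H_w=\E f(Y_{N+\delta_w})$, $V_v=\E f(Y_N)$ and $G=\E[(z-v-Y_N)f(Y_N)]$. So \eqref{c1} is \eqref{post} for the measure $N$.

With $Z=z-Y_{M+\delta_v}$ we also have $H_w=\E[G_N(Z)/(Z-w)]$. Subtracting this from the same formula for $w'$ gives \eqref{c2}.

Finally, $-G'=c\,\E(z-Y_M-Y_N)^{-c-1}$, so \eqref{c3} is \eqref{post} for the measure $M$.
\end{proof}

For two functions $f,g$, let
\[
[f,g](z,z')=\frac{f(z)g(z')-g(z)f(z')}{z-z'},
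\]
which is bilinear and antisymmetric in $(f,g)$. Set $K_v[M,N]=\big[G[M,N],V_v[M,N]\big]$.

\begin{proposition}\label{rec}
With the notation of Lemma \ref{contig},
\begin{equation}\label{receq}
K_v[M,N](z,z')=V_v(z)V_v(z')+\frac12\iint(w-w')^2\,K_{w'}[N+\delta_w,M+\delta_v](z,z')\,\nu(dw)\,\nu(dw').
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{c1}, $G=(z-v)V_v-\int wH_w\,\nu(dw)$. The first term contributes $V_v(z)V_v(z')$ to $[G,V_v]$. By antisymmetry, the second contributes
\[
-\iint w\,[H_w,H_{w'}]\,\nu(dw)\nu(dw')=\frac12\iint(w'-w)\,[H_w,H_{w'}-H_w]\,\nu(dw)\nu(dw').
\]
Now apply \eqref{c2} and $H_w=G[N+\delta_w,M+\delta_v]$.
\end{proof}

\subsection{Construction of the kernel}

\begin{proposition}\label{kernel}
For $M,N\in\Mc_c$ and $v\in\R$ there is a compactly supported probability measure $k_v=k_v[M,N]$ such that
\begin{equation}\label{gdef}
V_v[M,N]=g_v\cdot G[M,N],\qquad\text{where}\quad g_v(z)=g_v[M,N](z)=\int\frac{k_v(dx)}{z-x}.
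\end{equation}
It is weakly continuous in $(v,M,N)$, as long as $c$ is fixed and the supports stay in a fixed interval. The measure
\[
M\oplus N:=\int k_v\,M(dv)\in\Mc_c
\]
satisfies $G[M,N]=G_{M\oplus N}$. The measure $\int k_v\,dv$ is Lebesgue measure.
\end{proposition}

By \eqref{MK} it follows that $(c\mu)\oplus(c\nu)=c(\mu\oplus_c\nu)$.

\begin{remark}
The positivity of $k_v$ is a half-plane form of Ruscheweyh's convex hull theorem for prestarlike functions \cite[Theorem 2.4]{Rus}, which belongs to the theory used in \cite{Mer26}. We derive it from \eqref{receq} because that identity is needed again in Section 4. An induction that exchanges the two summands at each step was used for convolutions of polynomials by Lamprecht \cite{Lam} and by Leake and Ryder \cite{LeR}.
\end{remark}

\begin{proof}
We first show that the coefficients of $K_v$ form a positive semidefinite matrix. We then solve a moment problem, and finally compute the two integrals of $k_v$.

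\medskip\noindent{\bf Step 1:} For large $|z|$, the functions $z^cG(z)$ and $z^{c+1}V_v(z)=\sum_{i\ge0}\alpha_iz^{-i}$ are power series in $1/z$ with real coefficients and constant term $1$. An antisymmetric power series in $1/z$ and $1/z'$ is divisible by $1/z'-1/z=(z-z')/(zz')$. Hence
\[
K_v[M,N](z,z')=z^{-c-1}z'^{-c-1}\sum_{i,j\ge0}K_v^{i,j}[M,N]\,z^{-i}z'^{-j}.
\]
The measures on the right of \eqref{receq} have mass $c+1$, so comparing coefficients gives
\[
K_v^{i,j}[M,N]=\alpha_i\alpha_j+\frac12\iint(w-w')^2K_{w'}^{i-1,j-1}[N+\delta_w,M+\delta_v]\,\nu(dw)\nu(dw').
\]
Here coefficients with a negative index are zero. By induction on $n$, simultaneously for all $c,M,N,v$, the matrix $(K^{i,j}_v[M,N])_{0\le i,j\le n}$ is positive semidefinite.

\medskip\noindent{\bf Step 2:} Write $V_v/G=\sum_{n\ge0}m_nz^{-n-1}$ near infinity, so that $m_0=1$. Then
\[
\frac{K_v(z,z')}{G(z)G(z')}=\sum_{i,j\ge0}m_{i+j}\,z^{-i-1}z'^{-j-1}.
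\]
Thus $(m_{i+j})_{0\le i,j\le n}$ is congruent to the matrix of Step 1 by a unitriangular matrix. By Hamburger's theorem, the $m_n$ are the moments of a probability measure $k_v$.

Suppose that $v$ and both supports lie in $[-R,R]$. Then $z^cG(z)$ is holomorphic and nonzero for $|z|>R'$, with $R'$ depending only on $R$ and $c$. The series for $V_v/G$ converges there, so $k_v$ is supported in $[-R',R']$. Identity \eqref{gdef} holds for large $z$, and hence on $\C\setminus\R$. Each $m_n$ is a polynomial in $v$ and in the moments of $M$ and $N$, which gives the weak continuity.

\medskip\noindent{\bf Step 3:} By \eqref{c3} and \eqref{gdef}, $G'(z)=-G(z)\int(z-x)^{-1}(M\oplus N)(dx)$. Together with $G(z)\sim z^{-c}$, this gives $G=G_{M\oplus N}$. In particular $G$ has no zeros in $\HH$.

Fix $z\in\HH$, and put $Z=z-Y_N$ and $W=G_M(Z)/G(z)$. Then $W$ is bounded, $\E W=1$ and $g_v(z)=\E[W/(Z-v)]$. As $L\to\infty$ we have $\int_{-L}^L(Z-v)^{-1}dv\to-\pi i$ uniformly in $Z$. Therefore $\int_\R(-\Imag g_v(z))\,dv=\pi$. This says that the positive measure $\int k_v\,dv$ has Poisson integral identically equal to $1$, so it is Lebesgue measure.
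\end{proof}

\subsection{Comparison inequalities}

\begin{proof}[Proof of Theorem \ref{thmKer}]
Let $M=c\mu$ and $N=c\nu$. The first assertion is Proposition \ref{kernel}.

Consider any measurable family of probability measures $\kappa_v$ such that $\int\kappa_v\,dv$ is Lebesgue measure. A Lebesgue null set is $\kappa_v$-null for almost every $v$. So for $f\in L^1$ the measure $\int f(v)\kappa_v\,dv$ has a density $h$. By the inequalities of H\"older and Jensen, $|\int\varphi h|\le\|f\|_p\|\varphi\|_{p'}$ for the conjugate exponent $p'$. Hence $\|h\|_p\le\|f\|_p$. Taking $\kappa_v=k_v$ proves (1).

For (2), let $\tilde M=c\tilde\mu$, $\Delta=\theta_{\tilde M}-\theta_M$ and $M_\tau=(1-\tau)M+\tau\tilde M$. Integration by parts gives
\begin{equation}\label{logratio}
\log G_{\tilde M}(z)-\log G_M(z)=\int\frac{\Delta(v)}{z-v}\,dv,
\end{equation}
where $\log G_M$ denotes the exponent in \eqref{MK}. Differentiating $G[M_\tau,N](z)=\E\,G_{M_\tau}(z-Y_N)$ in $\tau$, we obtain
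\[
\partial_\tau\log G[M_\tau,N]=\int\Delta(v)\,g_v[M_\tau,N]\,dv .
\]
Integrate over $\tau\in[0,1]$, and apply \eqref{logratio} to $\tilde M\oplus N$ and $M\oplus N$. By uniqueness of Cauchy transforms,
\[
(\theta_{\tilde M\oplus N}-\theta_{M\oplus N})(x)\,dx=\int\Delta(v)\,\kappa_v(dx)\,dv,\qquad\kappa_v=\int_0^1k_v[M_\tau,N]\,d\tau .
\]
The previous paragraph gives the $L^p$ bound. If $\Delta\ge0$, then the function on the left is nonnegative almost everywhere, and hence everywhere by right continuity.
\end{proof}

The next statement is a form of Weyl's inequalities.

\begin{corollary}\label{weyl}
For $M,N\in\Mc_c$ and $a,b\in\R$,
\[
(M\oplus N)((a+b,\infty))\le M((a,\infty))+N((b,\infty)),
\]
and the same holds for open left half-lines. Hence $(M\oplus N)\{a+b\}\ge M\{a\}+N\{b\}-c$.
\end{corollary}

\begin{proof}
Let $\tilde M$ and $\tilde N$ be the images of $M$ and $N$ under $\min(\cdot,a)$ and $\min(\cdot,b)$. Since $c\delta_a\oplus c\delta_b=c\delta_{a+b}$, monotonicity gives $\theta_{\tilde M\oplus\tilde N}(a+b)=0$. Also $\|\theta_M-\theta_{\tilde M}\|_\infty=\theta_M(a)$ and $\|\theta_N-\theta_{\tilde N}\|_\infty=\theta_N(b)$. Now use Theorem \ref{thmKer}(2) with $p=\infty$, once for each summand. Left half-lines follow by reflection, and adding the two inequalities gives the last claim.
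\end{proof}

\section{The Lebesgue decomposition}

In this section $M=c\mu$, $N=c\nu$, and $G=G[M,N]=G_{c\rho}$. Constants $C$ may change from line to line and do not depend on $x,y,u,t,h$.

\subsection{An integral formula}

\begin{lemma}\label{intform}
There is a constant $C_c$ such that for $k\ge1$, $x\in\R$ and $y>0$,
\[
G^{(k)}(x+iy)=C_c\int_0^\infty t^{c-1}\Big(\int_\R G_M'(u+ih)\,G_N^{(k)}(x-u+ih)\,du\Big)dt,\qquad h=t+\frac y2 .
\]
\end{lemma}

\begin{proof}
Let $\varphi_M(\xi)=\E e^{-i\xi Y_M}$ and $\gamma=e^{-i\pi c/2}/\Gamma(c)$. By \eqref{MK},
\[
G_M(z)=\gamma\int_0^\infty\xi^{c-1}e^{iz\xi}\varphi_M(\xi)\,d\xi .
\]
The same formula holds for $G_N$ with $\varphi_N$, and for $G$ with $\varphi_M\varphi_N$. By Parseval's identity, the inner integral in the lemma equals
\[
2\pi\gamma^2\,i^{k+1}\int_0^\infty\xi^{2c+k-1}e^{i(x+iy)\xi-2t\xi}\varphi_M(\xi)\varphi_N(\xi)\,d\xi .
\]
Integrate this against $t^{c-1}dt$, which Fubini's theorem allows. The factor $e^{-2t\xi}$ becomes $\Gamma(c)(2\xi)^{-c}$, and the result is $2^{1-c}\pi i\,\gamma\,\Gamma(c)\,G^{(k)}(x+iy)$.
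\end{proof}

\subsection{Estimates near the real axis}

\begin{proposition}\label{est}
Fix $x_0\in\R$ and a real number $\sigma<c(1-m(x_0))$. There is an open interval $J\ni x_0$ such that for each $k\ge1$ and all $0<y\le1$,
\begin{equation}\label{esteq}
\sup_{x\in J}|G^{(k)}(x+iy)|\le C(1+y^{\sigma-k}),\qquad
\int_J|G^{(k)}(x+iy)|\,dx\le C(1+y^{\sigma-k+1}).
\end{equation}
\end{proposition}

\begin{proof}
Choose $p$ and $q$ with $c\,m(x_0)<p<q<c-\sigma$ and $c-q\notin\mathbb Z$. Let $D(x,h)$ be the absolute value of the inner integral in Lemma \ref{intform}.

\medskip\noindent{\bf Step 1:} There is $r\in(0,1)$ such that
\[
M([u-r,u+r])+N([u'-r,u'+r])\le p\qquad\text{whenever }|u+u'-x_0|<r .
\]
Otherwise there would be counterexamples $(u_n,u_n')$ with $r_n\to0$. They are bounded because the supports are compact, and any limit point $(a,x_0-a)$ would satisfy $M\{a\}+N\{x_0-a\}\ge p$.

Let $J=(x_0-r,x_0+r)$. From \eqref{MK} we have $|G_M(u+ih)|\le r^{-c}h^{-M([u-r,u+r])}$, and similarly for $N$. Thus
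\begin{equation}\label{prod}
|G_M(u+ih)\,G_N(x-u+ih)|\le Ch^{-p},\qquad x\in J,\ u\in\R,\ 0<h\le1 .
\end{equation}

\medskip\noindent{\bf Step 2:} Let $T_N(z)=\int|z-s|^{-1}N(ds)$, so that $T_N(z)\le c/\Imag z$. The ratio $G_N^{(k)}/G_N$ is a linear combination of products $\prod_l\int(z-s)^{-j_l}N(ds)$ with $j_l\ge1$ and $\sum_lj_l=k$. It is therefore bounded by $C(\Imag z)^{1-k}T_N(z)$. With \eqref{prod} this gives, for $x\in J$ and $h\le1$,
\[
D(x,h)\le Ch^{1-k-p}\int_\R T_M(u+ih)\,T_N(x-u+ih)\,du .
\]
For large $|u|$ the integrand is $O(u^{-2})$. The integral of $T_M(\cdot+ih)$ or $T_N(\cdot+ih)$ over a bounded interval is $O(\log(2/h))$. Absorbing the logarithms in the change from $p$ to $q$, we obtain
\[
\sup_{x\in J}D(x,h)\le Ch^{-k-q},\qquad\int_JD(x,h)\,dx\le Ch^{1-k-q},\qquad h\le1 .
\]

\medskip\noindent{\bf Step 3:} The left-hand side of \eqref{MK} shows that $|G_N^{(k)}(u+ih)|\le Ch^{-c-k}$ and $\int|G_M'(u+ih)|\,du\le Ch^{-c}$. So $D(x,h)\le Ch^{-2c-k}$, and the range $h\ge1$ contributes a bounded amount in Lemma \ref{intform}. For the range $h\le1$, use Step 2 and
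\[
\int_0^1t^{c-1}(t+y/2)^{-s}\,dt\le C(1+y^{c-s}),\qquad s\ge0,\ s\neq c,
\]
with $s=k+q$ and with $s=k-1+q$. Since $c-q>\sigma$, this proves \eqref{esteq}.
\end{proof}

\subsection{Proof of Theorem \ref{thmLeb}}

Since $G=G_{c\rho}$ and $\rho$ is a positive measure with compact support, we have
\begin{equation}\label{lower}
|G(x+iy)|\ge C^{-1}y^{-c\rho\{x\}}\ge C^{-1}
\end{equation}
for bounded $x$ and $0<y\le1$. We prove the four parts in order.

\medskip\noindent{\bf Step 1 (atoms):} Corollary \ref{weyl} gives $\rho\{x_0\}\ge m(x_0)-1$. Conversely, take any negative $\sigma<c(1-m(x_0))$. Integrating the first bound in \eqref{esteq} with $k=1$ gives $|G(x_0+iy)|\le Cy^\sigma$. By \eqref{lower}, $c\rho\{x_0\}\le-\sigma$. Hence $\rho\{x_0\}\le\max(m(x_0)-1,0)$.

\medskip\noindent{\bf Step 2 (absolute continuity):} The set $\{x:m(x)\ge1\}$ is finite. Indeed, $\mu\{a\}+\nu\{b\}\ge1$ forces $\mu\{a\}\ge1-\max_{b'}\nu\{b'\}>0$, and similarly for $\nu\{b\}$.

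Take $x_0$ outside this set and $0<\sigma<c(1-m(x_0))$. The second bound in \eqref{esteq} with $k=2$ shows that
\[
F(x)=|G'(x+i)|+\int_0^1|G''(x+iy)|\,dy
\]
is integrable on $J$. We have $|G'(x+iy)|\le F(x)$ for $0<y\le1$. By \eqref{lower}, the Poisson integrals of $\rho$, which equal $(\pi c)^{-1}\Imag(G'/G)(x+iy)$, are bounded by $CF(x)$ on $J$. Letting $y\to0$ gives $\rho(dx)\le CF(x)\,dx$ on $J$. So the singular part of $\rho$ is carried by a finite set.

\medskip\noindent{\bf Step 3 (smoothness):} Take $k=\lceil\sigma\rceil$ in \eqref{esteq}, so that $|G^{(k)}(x+iy)|\le Cy^{\sigma-k}$ with $-1<\sigma-k<0$. Integrate $G^{(k)}$ along paths that go up, across and down, as in the theorem of Hardy and Littlewood \cite[Theorem 5.1]{Dur}. This shows that $G^{(k-1)}$ is H\"older of order $\sigma-k+1$ on $J\times(0,1]$. Hence $G$ extends to a $C^\sigma$ function on $J\times[0,1]$, and by \eqref{lower} so does $\log G$. There are no atoms in $J$, again by \eqref{lower}, and so $\theta_\rho(x)=-(\pi c)^{-1}\Imag\log G(x+i0)$ on $J$. This proves (3).

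\medskip\noindent{\bf Step 4 (analyticity):} For $(v,w)\in A\times B$ put $Z=z-Y_{M+\delta_v}-Y_{N+\delta_w}$ and $\Phi(z;v,w)=\E Z^{-c}$. We regard $\Phi$ as a holomorphic function on $\HH$ with values in $C(A\times B)$. Let $P_1$ and $P_2$ denote integration against $\mu(dv)$ and $\nu(dw)$. Multiply the identity
\[
z-v-w=Z+(Y_{M+\delta_v}-v)+(Y_{N+\delta_w}-w)
\]
by $-cZ^{-c-1}$ and take expectations. By \eqref{ibp} and \eqref{post},
\[
(z-v-w)\,\partial_z\Phi=c\,(1-P_1-P_2)\,\Phi .
\]
This is a linear differential equation whose coefficient is a bounded operator, holomorphic in $z\in\C\setminus(A+B)$. So $\Phi$, and with it $G=P_1P_2\Phi$, continues holomorphically across each real point outside $A+B$. The continuation of $G$ is nonzero at that point by \eqref{lower}. Therefore the density $(\pi c)^{-1}\Imag(G'/G)(x+i0)$ is real analytic there.\qed

\section{The support}

\subsection{The free limit}

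The convergence of $\oplus_c$ to the free convolution $\boxplus$ is known \cite{MP,BCG}. We need it for varying summands, so we recall the argument.

\begin{lemma}\label{free}
Let $c_n\to\infty$, and let $\mu_n\to\mu_\infty$ and $\nu_n\to\nu_\infty$ weakly, with all supports in a fixed interval. Then $\mu_n\oplus_{c_n}\nu_n\to\mu_\infty\boxplus\nu_\infty$ weakly.
\end{lemma}

\begin{proof}
Given $c$ and $\mu$, put $\varphi(s)=\E e^{csY_{c\mu}}$, $\psi_v(s)=\E e^{csY_{c\mu+\delta_v}}$ and
\[
R(s)=\frac{\varphi'(s)}{c\,\varphi(s)}=\sum_{j\ge1}r_js^{j-1}.
\]
The coefficients $r_j$ are additive under $\oplus_c$. Identity \eqref{ibp} reads $v\psi_v=\psi_v'/c+(\psi_v-\varphi)/s$. Hence the functions $f_j=\varphi^{-1}\int v^j\psi_v\,\mu(dv)$ satisfy
\[
f_0=1,\qquad f_{j+1}=\frac{f_j'}c+Rf_j+\frac{f_j-f_j(0)}s .
\]
The $j$th moment of $\mu$ is $f_j(0)$. It therefore equals $r_j\prod_{l=1}^{j-1}(1+l/c)$ plus a polynomial in $r_1,\dots,r_{j-1}$ and $1/c$. This triangular change of variables and its inverse are continuous up to $1/c=0$. At $1/c=0$ it is Voiculescu's relation between moments and the $R$-transform \cite[Section 3.2]{VDN}. So the moments of $\mu_n\oplus_{c_n}\nu_n$ converge to those of the compactly supported measure $\mu_\infty\boxplus\nu_\infty$.
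\end{proof}

For $v<v'$ and $w<w'$, let $\ell=\min(v'-v,w'-w)$ and
\[
\Sigma(v,v';w,w')=[v+w,\ v+w+\ell]\ \cup\ [v'+w'-\ell,\ v'+w'] .
\]
The four endpoints are the four sums $v+w$, $v+w'$, $v'+w$, $v'+w'$, which we call the corners.

\begin{lemma}\label{twopoint}
The support of $\frac12(\delta_v+\delta_{v'})\boxplus\frac12(\delta_w+\delta_{w'})$ is $\Sigma(v,v';w,w')$.
\end{lemma}

\begin{proof}
After centering, this is the law of $\alpha s_1+\beta s_2$. Here $s_1,s_2$ are free self-adjoint unitaries of trace zero, $\alpha=(v'-v)/2$ and $\beta=(w'-w)/2$. The law is symmetric. Also $(\alpha s_1+\beta s_2)^2=\alpha^2+\beta^2+\alpha\beta(u+u^*)$, where $u=s_1s_2$ is a Haar unitary. So the support is $\{x:|\alpha-\beta|\le|x|\le\alpha+\beta\}$.
\end{proof}

\subsection{Persistence of gaps}

\begin{proposition}\label{gap}
Let $M,N\in\Mc_c$, and let $I$ be an open interval with $(M\oplus N)(I)=0$. If $v\in\supp M$ and $w\in\supp N$, then $(M+\delta_v)\oplus(N+\delta_w)$ is purely atomic on $I$.
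\end{proposition}

\begin{proof}
We use the notation of Lemma \ref{contig}. Write $k^w_{w'}$ and $g^w_{w'}$ for $k_{w'}[N+\delta_w,M+\delta_v]$ and its Cauchy transform.

\medskip\noindent{\bf Step 1:} Since $M\oplus N=\int k_u\,M(du)$, we have $k_u(I)=0$ for $M$-almost every $u$. The function $u\mapsto k_u(I)$ is lower semicontinuous because $I$ is open. Hence $k_v(I)=0$.

\medskip\noindent{\bf Step 2:} Take $z=x+iy\in\HH$ and $z'=\bar z$ in \eqref{receq}. By \eqref{gdef},
\[
y\,K_v[M,N](z,\bar z)=|G(z)|^2(-\Imag g_v(z)),
\]
and likewise for the kernels on the right. Dropping the nonnegative term $y|V_v(z)|^2$ gives
\[
|G|^2(-\Imag g_v)\ge\frac12\iint(w_1-w_2)^2\,|H_{w_1}|^2\,(-\Imag g^{w_1}_{w_2})\,\nu(dw_1)\nu(dw_2).
\]
Integrate over $x$ in a compact interval $J\subset I$ and let $y\to0$. The left side tends to zero, because $G$ is bounded near $J$ and $k_v(I)=0$. On the right, $|H_{w_1}|$ is bounded below uniformly in $w_1\in\supp N$, as in \eqref{lower}. Fatou's lemma and Stieltjes inversion give
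\[
\iint(w_1-w_2)^2\,k^{w_1}_{w_2}(\operatorname{int}J)\,\nu(dw_1)\nu(dw_2)=0 .
\]
Exhaust $I$ by such intervals and use lower semicontinuity once more. We find that $k^w_{w'}(I)=0$ for every $w'\in\supp N$ different from $w$.

\medskip\noindent{\bf Step 3:} By \eqref{c1} and \eqref{c2}, $V_v=r\,H_w$, where
\[
r(z)=1+\int(w'-w)\,g^w_{w'}(z)\,\nu(dw').
\]
By Steps 1 and 2, the functions $g_v$ and $r$ are holomorphic on $(\C\setminus\R)\cup I$ and real on $I$. Neither vanishes identically. The function $G'/G$ is also holomorphic there and real on $I$. Since $H_w=G\,g_v/r$,
\[
\frac{H_w'}{H_w}=\frac{G'}{G}+\frac{g_v'}{g_v}-\frac{r'}{r}
\]
is meromorphic across $I$ and real on $I$. But $-H_w'/H_w$ is the Cauchy transform of $(M+\delta_v)\oplus(N+\delta_w)$. On $I$ this measure is therefore carried by a discrete set of poles.
\end{proof}

\begin{corollary}\label{bands}
If $v<v'$ belong to $A$ and $w<w'$ belong to $B$, then $\Sigma(v,v';w,w')\subset\supp\rho$.
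\end{corollary}

\begin{proof}
Suppose not. Then $\rho(I)=0$ for some nonempty open interval $I\subset\Sigma(v,v';w,w')$ that contains no corner. Put $M=c\mu$ and $N=c\nu$.

Let $M'$ be obtained from $M$ by adding $j$ unit atoms at points of $\{v,v'\}$, and $N'$ from $N$ by adding $j$ unit atoms at points of $\{w,w'\}$. We claim that $M'\oplus N'$ has no atom in $I$. By Theorem \ref{thmLeb}(1), an atom is located at a point $a+b$ with $M'\{a\}+N'\{b\}>c+j$. If $a\in\{v,v'\}$ and $b\in\{w,w'\}$, this point is a corner. Otherwise at most $j$ of the added atoms are counted, so $M\{a\}+N\{b\}>c$ and $a+b$ is an atom of $\rho$. In both cases $a+b\notin I$.

Now apply Proposition \ref{gap} repeatedly, adding the pairs $(v,w)$ and $(v',w')$ in turn. At each stage the convolution is purely atomic on $I$ and has no atom there, so it vanishes on $I$. Thus for all $n$,
\[
\big((M+n\delta_v+n\delta_{v'})\oplus(N+n\delta_w+n\delta_{w'})\big)(I)=0 .
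\]
Divide by $c+2n$ and let $n\to\infty$. By Lemma \ref{free}, the measure $\frac12(\delta_v+\delta_{v'})\boxplus\frac12(\delta_w+\delta_{w'})$ gives no mass to the open set $I$. This contradicts Lemma \ref{twopoint}.
\end{proof}

\subsection{Proof of Theorem \ref{thmSupp}}

Convolution with a point mass is a translation, and in that case the theorem is clear. So assume that $\conv A=[a_-,a_+]$ and $\conv B=[b_-,b_+]$ both have positive length.

\medskip\noindent{\bf Step 1 (upper bound):} Compare $\nu$ with $\delta_{b_-}$ and $\delta_{b_+}$. Theorem \ref{thmKer}(2) gives
\[
\theta_\mu(x-b_-)\le\theta_\rho(x)\le\theta_\mu(x-b_+).
\]
If $x_0\notin A+\conv B$, then for $x$ near $x_0$ the intervals $[x-b_+,x-b_-]$ lie in one component of $\R\setminus A$. The two bounds then equal the same constant, so $x_0\notin\supp\rho$. Exchanging $\mu$ and $\nu$, we get $\supp\rho\subset(A+\conv B)\cap(\conv A+B)$.

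\medskip\noindent{\bf Step 2 (lower bound):} Let $x\in(A+\conv B)\cap(\conv A+B)$. If $x=a+b$ with $a\in A$ and $b\in B$, choose any other points $a'\in A$ and $b'\in B$. Then $x$ is a corner of the corresponding set $\Sigma$, and Corollary \ref{bands} gives $x\in\supp\rho$.

If $x\notin A+B$, there are $v\in A$ and $w\in B$ with
\[
v+b_-<x<v+b_+,\qquad a_-+w<x<a_++w .
\]
Suppose that $v+w<x$. Then $v<a_+$ and $w<b_+$, and $x$ lies between the two lowest corners of $\Sigma(v,a_+;w,b_+)$. If instead $v+w>x$, then $x$ lies between the two highest corners of $\Sigma(a_-,v;b_-,w)$. In either case $x\in\supp\rho$ by Corollary \ref{bands}.\qed

\end{document}
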